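\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bra{\langle}
\def\ket{\rangle}
\def\CC{{\mathcal C}}
\def\CK{{\mathcal K}}
\def\CL{{\mathcal L}}
\def\CZ{{\mathcal Z}}
\def\supp{\mathop{\rm supp}\nolimits}

\title{Strichartz estimates for Schr\"odinger equations\\
with scale invariant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove local in time Strichartz estimates without loss, for all admissible
pairs but the end point, for uniformly non trapping metrics $g$ on $\R^n$,
$n\ge2$, which satisfy only $|\partial^\alpha g|\le C\bra x\ket^{-|\alpha|}$ for
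$|\alpha|\le2$. No smallness, flatness at infinity or dyadic summability is
assumed. This rate of decay is optimal. The end point estimate is false in this
class: the loss at frequency $\lambda$ is at most $(\log\lambda)^{1/2}$, and this
loss occurs. The proof combines a refined Strichartz estimate for $C^{1,1}$
metrics with the dispersion of a wave packet along its own geodesic.
\end{abstract}

\section{Introduction and statement of the results}

This paper determines how fast the derivatives of a non trapping metric on
$\R^n$ must decay for the local in time Strichartz estimates to hold.

Let $n\ge2$, $D_j=-i\partial_j$, $\bra x\ket=(1+|x|^2)^{1/2}$, and consider
\begin{equation}\label{P}
P=\sum_{j,k=1}^nD_j\,g^{jk}(x)D_k+\sum_{j=1}^n\big(D_jb_j(x)+b_j(x)D_j\big)+V(x).
\end{equation}
The coefficients are real, $g=(g^{jk})$ is symmetric, and
$p(x,\xi)=g(x)\xi\cdot\xi$. We assume, derivatives being taken in the weak sense,
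\begin{gather}
|\partial^\alpha g|\le C\bra x\ket^{-|\alpha|}\ \ (|\alpha|\le2),\qquad
|\partial^\alpha b|\le C\bra x\ket^{-1-|\alpha|}\ \ (|\alpha|\le1),\qquad
V\in L^\infty,\label{A1}\\
p(x,\xi)\ge c|\xi|^2\quad\text{for some }c>0.\label{A2}
\end{gather}
Then $P$ is self-adjoint on $H^2(\R^n)$. The Hamilton field $H_p$ is locally
Lipschitz and has a global flow $\Phi_t(z)=(x(t,z),\xi(t,z))$. The last
assumption says that a geodesic with both ends in a ball of radius $R\ge1$ about
the origin has length $O(R)$:
\begin{equation}\label{A3}
|t|\,|\eta|\le C\big(\bra y\ket+\bra x(t,z)\ket\big)\quad
\text{for all }t\in\R,\ z=(y,\eta)\in\R^{2n}.
\end{equation}
When $|x||\nabla g|\to0$ at infinity, this is just the usual non trapping
condition (Lemma~\ref{convex}). A pair $(q,r)$ is called admissible if
$2\le q\le\infty$, $2\le r<\infty$ and $\frac2q=\frac n2-\frac nr$.

\begin{theorem}\label{main}
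Assume \eqref{A1}, \eqref{A2}, \eqref{A3} and let $T>0$.
\begin{itemize}
\item[(i)] If $(q,r)$ is admissible and $q>2$, then for all $u_0\in L^2(\R^n)$,
\begin{equation}\label{Str}
\|e^{-itP}u_0\|_{L^q([-T,T],L^r(\R^n))}\le C\|u_0\|_{L^2(\R^n)}.
\end{equation}
\item[(ii)] If $n\ge3$, $\lambda\ge2$ and
$\supp\hat u_0\subset\{|\xi|\le\lambda\}$, then
\[
\|e^{-itP}u_0\|_{L^2([-T,T],L^{2n/(n-2)}(\R^n))}
\le C(\log\lambda)^{1/2}\|u_0\|_{L^2(\R^n)}.
\]
\end{itemize}
\end{theorem}

Neither the logarithm nor the decay in \eqref{A1} can be improved. In the next
two statements $b=0$ and $V=0$.

\begin{theorem}\label{endpoint}
Let $n\ge3$. There is a smooth $g$ satisfying \eqref{A2}, \eqref{A3} and
$|\partial^\alpha g|\le C_\alpha\bra x\ket^{-|\alpha|}$ for all $\alpha$, with the
following property. For every $T>0$ and all large $\lambda$, some $u_0\ne0$ with
$\supp\hat u_0\subset\{|\xi|\le\lambda\}$ satisfies
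\[
\|e^{-itP}u_0\|_{L^2([-T,T],L^{2n/(n-2)}(\R^n))}
\ge c(\log\lambda)^{1/2}\|u_0\|_{L^2(\R^n)}.
\]
\end{theorem}

\begin{theorem}\label{decay}
Let $\omega:[0,\infty)\to[1,\infty)$ increase to $+\infty$. There is a smooth $g$
satisfying \eqref{A2}, \eqref{A3}, $|g-I|+|x||\nabla g|\to0$ at infinity, and
$|\partial^\alpha g|\le C_\alpha\omega(|x|)\bra x\ket^{-|\alpha|}$ for all
$\alpha$, such that \eqref{Str} fails for every $T>0$ and every admissible pair
with $q<\infty$.
\end{theorem}

Estimate \eqref{Str} for non trapping metrics is due to Staffilani and Tataru
\cite{ST} for compactly supported $C^2$ perturbations of the flat metric.
Robbiano and Zuily \cite{RZ} proved it for $q>2$ and smooth short range
perturbations, that is
$\partial^\alpha(g-I)=O(\bra x\ket^{-1-\sigma_0-|\alpha|})$. Their theorem is
contained in Theorem~\ref{main}. Bouclet and Tzvetkov \cite{BT} treated long range
perturbations. Asymptotically conic manifolds were studied in \cite{HTW,HZ,BM},
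and hyperbolic trapping in \cite{BGH,Z}.

Two earlier results are closest to ours. Tataru \cite{Ta}, and Marzuola, Metcalfe
and Tataru \cite{MMT} for large perturbations, obtained the estimates, end point
included, under the condition
\begin{equation}\label{Dini}
\sum_{j\ge0}\ \sup_{\bra x\ket\approx2^j}
\big(\bra x\ket^2|\nabla^2g|+\bra x\ket|\nabla g|+|g-I|\big)<\infty .
\end{equation}
Mizutani \cite[Theorem 1.6]{M} considered smooth non trapping metrics with
$\partial^\alpha g=O(\bra x\ket^{-|\alpha|})$ for all $\alpha$, under a convexity
condition at infinity which implies \eqref{A3}. He obtained the estimates with a
loss of $\varepsilon$ derivatives. Theorem~\ref{main} replaces the sum in
\eqref{Dini} by a supremum, and removes this loss for $q>2$.
Theorem~\ref{endpoint} shows that neither can be done for $q=2$. The papers
\cite{Ta,MMT,M} also deal with time dependent coefficients, global in time
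estimates, or rougher or growing lower order terms. We do not consider these
extensions.

Here is the idea of the proof. At frequency $\lambda$, about $\log\lambda$ dyadic
annuli matter, and the estimate holds on each of them. The problem is the sum.
Under \eqref{A1} a geodesic may have conjugate points in every annulus, so there
is no dispersion estimate from one annulus to another. We show instead that the
annuli are almost orthogonal.

First, a solution with a large Strichartz norm in an annulus must have a large
component on a single wave packet (Section~\ref{refined}). For the flat Laplacian
such results go back to \cite{B,BV}. Our proof adapts the bilinear method of Wolff
\cite{W} and Tao \cite{Tao2}, with a simplified form of the weights of
\cite{Tao1}. The localization in time follows \cite{JKV}. The bilinear method was
extended to variable coefficients by Jao \cite{J} and by Schippa and Tataru
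\cite{ScT}. We need only a weak form of it, which we prove in full.

Second, the metric can refocus a packet across its geodesic but not along it,
because components of different energies travel at different speeds. Hence a
packet in one annulus does not come back as a packet in a distant annulus
(Section~\ref{long}). Section~\ref{prelim} reduces the problem to one frequency,
Section~\ref{flow} separates outgoing from incoming waves, and
Section~\ref{examples} contains the counterexamples.

\section{Preliminaries and reduction to a single frequency}\label{prelim}

\subsection{Preliminaries}

We write $\|\cdot\|$ for the $L^2$ norm and $a^w$ for the Weyl quantization. If
$Z$ is an affine symbol, then
\begin{equation}\label{weyl}
i[a^w,Z]=\{a,Z\}^w,\qquad(aZ)^w=a^wZ+\tfrac i2\{a,Z\}^w .
\end{equation}
We use the Calder\'on--Vaillancourt theorem and the semi-classical symbolic and
functional calculus \cite[Chapters 7, 8]{DS}. We also use the theorem of Keel and
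Tao \cite{KT}: if $\|U(t)\|_{L^2\to L^2}\le C$ and
$\|U(t)U(s)^*\|_{L^1\to L^\infty}\le C|t-s|^{-n/2}$ on an interval, then $U$ maps
$L^2$ to $L^qL^r$ on that interval for every admissible pair.

Fix a Schwartz function $\varphi$ with $\|\varphi\|=1$,
$\supp\hat\varphi\subset\{|\xi|\le1\}$ and
$\sum_{k\in\Z^n}|\hat\varphi(\xi-k/n)|^2$ constant. For $z=(y,\eta)$ and $\mu>0$
set
\[
\varphi_z^\mu(x)=\mu^{n/2}e^{i(x-y)\cdot\eta}\varphi(\mu(x-y)),\qquad
\CZ_\mu=\mu^{-1}\Z^n\times\mu n^{-1}\Z^n .
\]
By Parseval's formula $(\varphi_z^\mu)_{z\in\CZ_\mu}$ is a tight frame of $L^2$. We
call $f$ a \emph{$\mu$-packet at $z$} if
$\|(\mu(x-y))^\alpha(\mu^{-1}(D-\eta))^\beta f\|\le C_{\alpha\beta}$ for all
$\alpha,\beta$, with constants independent of the parameters.

\begin{lemma}\label{convex}
Assume \eqref{A1}, \eqref{A2} and that $|x(t,z)|\to\infty$ as $t\to\pm\infty$ when
$\eta\neq0$. Let $f(x)$ be smooth, with $0\le f\le C\bra x\ket^2$, $f\to\infty$ at
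infinity, and $H_p^2f\ge cp$ for large $|x|$. Then \eqref{A3} holds. If
$|x||\nabla g|\to0$, one can take $f=|x|^2$.
\end{lemma}

\begin{proof}
By homogeneity we may take $p=1$. If $f_0$ is large, $f(x(t))$ has no local
maximum above $f_0$. So the times at which $f\le f_0$ form an interval. By
compactness its length is bounded uniformly. On any interval $[s,t]$ of its
complement, convexity gives $c(t-s)^2/4\le f(x(s))+f(x(t))$. This proves
\eqref{A3}. Finally $H_p^2|x|^2=8|g\xi|^2+O(|x||\nabla g||\xi|^2)$.
\end{proof}

\subsection{Propagation of moments}

The next lemma is a version with parameters of the phase space bounds of Koch and
Tataru \cite{KoT}. Let $\CC$ be the class of symbols with
$|\partial_x^\alpha\partial_\xi^\beta c|\le C_{\alpha\beta}\nu^{-|\alpha|}$, where
$\nu\ge1$. They give operators bounded on $L^2$.

\begin{lemma}\label{moments}
Let $1\le\nu\le L_0$ and $L_0^{-1}\le\kappa\le\nu^{-1}$. Let $L=L(t)$ be either
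$L_0$ or $L_0+t$. Let $a(t,x,\xi)$ be real, with
\begin{equation}\label{class}
|\partial_x^\alpha\partial_\xi^\beta a|\le
C_{\alpha\beta}L^{-\min(|\alpha|,2)}\nu^{-(|\alpha|-2)_+},
\end{equation}
and let $(X(t),\Xi(t))$ satisfy
$|\dot X-\partial_\xi a(t,X,\Xi)|+L|\dot\Xi+\partial_xa(t,X,\Xi)|\lesssim\kappa$.
Set $Z=((x-X)/L,\,D-\Xi)$ and write $Z^{(m)}$ for any product of $m$ components of
$Z$. If $(D_t+a^w)u=0$ and $\|Z^{(m)}u(0)\|\le C_m\kappa^m$ for all $m\ge0$, then
\[
\|Z^{(m)}u(t)\|\le C_m'\exp\Big(Cm\int_0^t\frac{ds}{L(s)}\Big)\,\kappa\nu^{1-m},
\qquad m\ge1,\ t\ge0,
\]
where $C$ does not depend on $m$.
\end{lemma}

\begin{proof}
By \eqref{weyl} and Taylor's formula at $(X,\Xi)$,
\begin{equation}\label{Zdot}
\partial_tZ_i+i[a^w,Z_i]=L^{-1}\Big(\sum_lc_{il}^wZ_l+\kappa c_i^w\Big),
\qquad c_{il},c_i\in\CC .
\end{equation}
Indeed, up to constants, the $c_{il}$ are averages of $\partial_\xi^2a$,
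$L\partial_x\partial_\xi a$ and $L^2\partial_x^2a$. The corrections
$\{c_{il},Z_l\}$ lie in $L^{-1}\CC$, because a frequency component $Z_l$ occurs
only with the first two of these.

Apply \eqref{Zdot} to each factor of $Z^{(m)}$ and move the operators $c^w$ to the
left. Each commutation removes a factor $Z$ and gains $\nu^{-1}$. Let $M_m$ be the
largest of the numbers $\kappa^{-1}\nu^{m-1}\|Z^{(m)}u\|$, and $M_0=\|u\|$. The
energy inequality gives
\[
M_m(t)\le M_m(0)+\int_0^tL^{-1}\Big(CmM_m+C_m\sum_{l<m}M_l\Big)ds .
\]
Gronwall's lemma and induction on $m$ complete the proof.
\end{proof}

\subsection{Reduction to a single frequency}

Let $\lambda$ be a large power of $2$. We take $(\lambda^2t,\lambda x)$ as new
variables, still called $(t,x)$. From now on $g$ and $b$ stand for $g(x/\lambda)$
and $\lambda^{-1}b(x/\lambda)$, and $p$, $\Phi_t$ are changed accordingly. Let
$P_\lambda$ be the operator \eqref{P} with these coefficients and $V=0$. Set
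\[
\rho(x)=(\lambda^2+|x|^2)^{1/2},\qquad\nu=\lambda^{1/8}.
\]
The bounds on $g,b$ in \eqref{A1}, and \eqref{A3}, hold with $\rho$ in place of
$\bra\cdot\ket$.

Let $\tilde g,\tilde b$ be the convolutions of $g,b$ with an even nonnegative bump
of width $\nu$. Let $M$ be a large constant, and $\chi\in C_0^\infty$ with
$0\le\chi\le1$ and $\chi=1$ for $|\xi|\le M$. Define
\[
a=\chi(\xi)\big(\tilde g(x)\xi\cdot\xi+2\tilde b(x)\cdot\xi\big)+M(1-\chi(\xi)),
\qquad H=a^w .
\]
Then $a$ satisfies \eqref{class} with $\rho(x)$ in place of $L$, and
\begin{equation}\label{ap}
|\partial_\xi^\beta(a-p)|\lesssim\rho^{-1},\qquad
|\partial_x\partial_\xi^\beta(a-p)|\lesssim\nu\rho^{-2}\qquad(|\xi|\le M).
\end{equation}

A quantity is \emph{negligible} if it is $O(\lambda^{-N})$ for every $N$. The
iterated commutators of $H$ with the $x_j$ and $D_j$ are bounded. So $e^{-itH}$ is
polynomially bounded in $t$ on every weighted Sobolev space. By interpolation, the
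errors below which are negligible in $L^2$ remain so after differentiation and,
for packets, after multiplication by polynomials.

Let $\beta\in C_0^\infty(\{\frac12\le|\xi|\le2\})$ generate a dyadic partition of
unity. In the variable $x/\nu$, $H$ is a semi-classical operator with parameter
$1/\nu$. Take $\psi\in C_0^\infty(]0,\infty[)$ equal to $1$ near the values of $a$
on $\supp\beta$. Take $\chi_1(\xi)\in C_0^\infty(\R^n\setminus0)$ equal to $1$ near
$\supp\psi(a)$; it can be chosen independent of the large constant $M$. By the
functional calculus, $(1-\psi(H))\beta(D)$ and $(1-\chi_1(D))\psi(H)$ are
negligible. Hence
\begin{equation}\label{freq}
(1-\chi_1(D))e^{-itH}\beta(D)\ \text{ is negligible.}
\end{equation}
Moreover $|g-\tilde g|\lesssim\nu^2\rho^{-2}$ and
$|\nabla(g-\tilde g)|+|b-\tilde b|\lesssim\nu\rho^{-2}$. Therefore, for every $N$,
\begin{equation}\label{error}
\|(P_\lambda-H)\chi_1(D)w\|\le C\nu^2\|\rho^{-2}w\|+C_N\lambda^{-N}\|w\| .
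\end{equation}

\begin{proposition}\label{key}
Let $u=e^{-itH}\beta(D)f$. On the interval $0\le t\le\lambda^2$ we have
\begin{itemize}
\item[(a)] $\|\rho^{-2}u\|_{L^1L^2}\lesssim\lambda^{-1/2}\|f\|$;
\item[(b)] $\|u\|_{L^qL^r}\lesssim\|f\|$ for $(q,r)$ admissible with $q>2$, and
$\|u\|_{L^2L^{2n/(n-2)}}\lesssim(\log\lambda)^{1/2}\|f\|$ if $n\ge3$.
\end{itemize}
\end{proposition}

Let us show that Proposition~\ref{key} implies Theorem~\ref{main}. Let
$U_\lambda(t)$ be the operator $e^{-itH}\beta(D)$ written in the original
variables. Set $U(t)=\psi_0(D)+\sum_{\lambda>\lambda_0}U_\lambda(t)$, where the low
frequency cut-off $\psi_0$ is such that $U(0)=I$. By \eqref{freq}, (b) and the
Littlewood--Paley inequality, $U(t)$ is bounded on $L^2$ and satisfies \eqref{Str}
on $[0,1]$.

Let $E(t)=(D_t+P)U(t)$. By \eqref{error} and (a), since
$\nu^2\lambda^{-1/2}=\lambda^{-1/4}$,
\[
\|E(t)f\|_{L^1([0,T_0],L^2)}\le\big(C\lambda_0^{-1/4}+C(\lambda_0)T_0\big)\|f\|
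\le\tfrac12\|f\|
\]
if $\lambda_0$ is large and then $T_0$ is small. A Neumann series gives
$F\in L^1L^2$, of norm at most $\|u_0\|$, with
$iF(t)=E(t)u_0+\int_0^tE(t-s)F(s)\,ds$. Then
$U(t)u_0+\int_0^tU(t-s)F(s)\,ds$ is a weak solution of $(D_t+P)u=0$, so it equals
$e^{-itP}u_0$. Minkowski's inequality gives (i) on $[0,T_0]$, and conservation of
the $L^2$ norm gives it on $[-T,T]$.

Let $\psi_1\in C_0^\infty$ equal $1$ near $0$. The same argument bounds the end
point norm of $\psi_1(D/\lambda^2)e^{-itP}u_0$ by $C(\log\lambda)^{1/2}\|u_0\|$.
For $u_0$ as in (ii), the remaining part is bounded in $L^{2n/(n-2)}$ by
$C\lambda^{-2}\|e^{-itP}u_0\|_{H^2}\lesssim\|u_0\|$. This proves (ii).

\section{Study of the flow}\label{flow}

\subsection{Outgoing points}

Let $\chi_2(\xi)\in C_0^\infty(\R^n\setminus0)$ equal $1$ near $\supp\chi_1$. Set
$\Sigma=\{E_0^{-1}\le p\le E_0\}$ and $\Sigma_0=\{2E_0^{-1}\le p\le E_0/2\}$. We
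take $E_0$ so large that $\Sigma_0$ contains all points with $\xi$ near
$\supp\chi_2$, and then $M$ so large that $|\xi|\le M/2$ on $\Sigma$.

For $R\ge\lambda$ let $d_R(z,z')=|y-y'|/R+|\eta-\eta'|$, and let
$\Gamma_\gamma^\pm(R)$ be the set of $z\in\Sigma$ such that
\[
\rho(y)\le R/\gamma,\qquad\rho(x(\pm t,z))\ge\gamma(R+t)\quad\text{for all }t\ge0 .
\]
The sign $-$ is always treated like the sign $+$, with time reversed. If
$z\in\Gamma_\gamma^+(R)$, Gronwall's lemma gives a constant $C=C(\gamma)$ such that
\begin{equation}\label{gron}
d_{R+t}(\Phi_tz,\Phi_tz')\le K^C\,d_{R+s}(\Phi_sz,\Phi_sz'),\qquad
0\le s,t\le(K-1)R,
\end{equation}
whenever the right hand side is at most $\gamma/2$.

\begin{lemma}\label{out}
There are $\gamma,\delta,K_0>0$ such that the following holds, with
$\Gamma^\pm(R)=\Gamma_{\gamma/2}^\pm(R)$.
\begin{itemize}
\item[(i)] Every $z\in\Sigma$ with $R/2\le\rho(y)\le2R$ lies in
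$\Gamma_\gamma^+(R)\cup\Gamma_\gamma^-(R)$.
\item[(ii)] Every $z\in\Sigma$ within $d_R$-distance $\delta$ of
$\Gamma_\gamma^\pm(R)$ lies in $\Gamma^\pm(R)$.
\item[(iii)] $\Phi_{(K-1)R}\,\Gamma^+(R)\subset\Gamma_\gamma^+(KR)$ for $K\ge K_0$.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails, there are $s,t\ge0$ with $\rho(x(t))<\gamma(R+t)$ and
$\rho(x(-s))<\gamma(R+s)$. Then \eqref{A3} gives $t+s\le C\gamma(2R+t+s)$, so
$t\le C'\gamma R$. Hence $\rho(x(t))\ge R/2-C''\gamma R$, a contradiction for small
$\gamma$.

Next, \eqref{A3} gives $\rho(x(t))\ge c|t|-\rho(y)$ on $\Sigma$. If $\gamma\le c/2$
and $\rho(y)\le2R/\gamma$, it follows that $\rho(x(t))\ge\gamma(R+|t|)$ for
$|t|\ge(K_0-1)R$. With the bound on the speed this proves (iii). With \eqref{gron}
for $K=K_0$ it proves (ii).
\end{proof}

\subsection{The evolution of outgoing packets}

\begin{proposition}\label{packet}
There is $\varepsilon_0>0$ with the following property. Let
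$\lambda\le R\le\lambda^3$, $z\in\Gamma^+(R)$ and $R^{-1/2}\le\mu\le\nu^{-1}$. Let
$f$ be a $\mu$-packet at $z$ and $u=e^{-itH}f$. Define $Z$ with $L=R+t$ and
$(X,\Xi)=\Phi_tz$. If $1\le K\le\lambda^{\varepsilon_0}$ and $0\le t\le(K-1)R$,
then
\begin{equation}\label{mom}
\|Z^{(m)}u(t)\|\le C_mK^{Cm}\mu\,\nu^{1-m},\qquad m\ge1 .
\end{equation}
If moreover $z\in\Sigma_0$ and $R\le\lambda^2$, then for $0\le t\le\lambda^2$ the
function $u(t)$ is negligible outside
$\{C^{-1}(R+t)\le\rho\le C(R+t)\}$.
\end{proposition}

\begin{proof}
Let $a_t=\psi(\rho/L)a$, where $\psi=0$ near $0$ and $\psi=1$ on
$[\gamma/4,\infty[$. This symbol satisfies \eqref{class} and equals $a$ for
$|x-X|\le\gamma L/4$. By \eqref{ap} and $\nu/L\le\mu$, Lemma~\ref{moments} applies
with $\kappa=\mu$. It gives \eqref{mom} for the solution $\tilde u$ associated with
$a_t^w$ and the data $f$. Choose $\varepsilon_0$ so that $K^C\le\nu^{1/4}$. Then
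$(H-a_t^w)\tilde u$ is negligible, hence so is $u-\tilde u$. This proves
\eqref{mom}. It also shows that $a$ may be replaced by $a_t$ in operators acting on
$u(t)$.

Now take $K=\lambda^{\varepsilon_0}$ and $t_1=(K-1)R$. Up to time $t_1$ the last
assertion follows from \eqref{mom}. Expand $u(t_1)$ in the frame $\varphi_w^{1/\nu}$.
By \eqref{mom}, up to a negligible error, only the $w$ with
$d_{KR}(w,\Phi_{t_1}z)\le\nu^{-1/2}$ occur. There are polynomially many of them, and
they lie in $\Gamma^+(KR)$ by Lemma~\ref{out}. We repeat the argument with each of
them. After $O(1/\varepsilon_0)$ steps we reach the time $\lambda^2$. The energy
changes by $O(\nu^{-1/2})$ at each step, so we stay in $\Sigma$.
\end{proof}

\subsection{The microlocalization}\label{micro}

Let $J=\log_2\lambda$ and $R_j=2^j\lambda$. Take a dyadic partition of unity
$1=\sum_{j=0}^J\beta_j(x)$, with $\beta_j$ supported in $R_j/2\le\rho\le2R_j$ for
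$j<J$, and $\beta_J$ supported in $\rho\ge\lambda^2/2$.

For $j<J$, Lemma~\ref{out} allows us to write
$\beta_j(x)\chi_2(\xi)=\chi_j^++\chi_j^-$, where
$|\partial_x^\alpha\partial_\xi^\beta\chi_j^\pm|\lesssim R_j^{-|\alpha|}$ and a
$d_{R_j}$-neighborhood of fixed size of $\supp\chi_j^\pm$ lies in
$\Gamma^\pm(R_j)\cap\Sigma_0\cap\{\rho\approx R_j\}$. Let $\tilde\chi_j^\pm$ be
symbols with the same two properties, equal to $1$ on a smaller such neighborhood.
Set
\[
Q_j^\pm=\chi_j^\pm(x,D)^*,\qquad\tilde Q_j^\pm=\tilde\chi_j^\pm(x,D)^* .
\]
The functions $Q_j^\pm w$ have their spectrum in $\supp\chi_2$, and
$Q_j^++Q_j^-=\chi_2(D)\beta_j$. We omit the sign when it is $+$.

\begin{corollary}\label{noreturn}
Let $|t|\le\lambda^2$ and $j<k<J$. The operator $\tilde Q_je^{-itH}\tilde Q_j^*$ is
negligible unless $|t|\le CR_j$. If $k-j$ is large, $Q_ke^{-itH}Q_j^*$ is negligible
unless $R_k/C\le t\le CR_k$.
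\end{corollary}

\begin{proof}
Up to a negligible error, $Q_j^*f$ and $\tilde Q_j^*f$ are combinations of
polynomially many $\varphi_z^{1/\nu}$ with $z\in\Gamma^+(R_j)\cap\Sigma_0$. The
operators $Q_k$ and $\tilde Q_k$ only see the region $\rho\approx R_k$. Apply
Proposition~\ref{packet} when $t\ge0$, and apply it to the adjoint when $t\le0$.
\end{proof}

\section{A refined Strichartz estimate}\label{refined}

\subsection{Statement of the result and preliminaries}

This section does not use the notation attached to $\lambda$.

\begin{proposition}\label{RS}
Let $R$ be large, and let $G(x)$ be a real symmetric matrix with $G\ge c$ and
$|\partial^\alpha G|\le CR^{-|\alpha|}$ for $|\alpha|\le2$. Let $I$ be an interval
of length $R$, and $v$ a function on $I\times\R^n$ whose spectrum in $x$ lies in a
fixed ball. Set
\begin{align*}
m&=\sup_{t\in I}\big(\|v(t)\|+R\,\|(D_t+D\cdot GD)v(t)\|\big),\\
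\sigma&=\sup\big\{|\bra v(t),\varphi_z^\mu\ket|:\ t\in I,\ z\in\R^{2n},\
R^{-1/2}\le\mu\le1\big\}.
\end{align*}
Then $\|v\|_{L^q(I,L^r)}\lesssim m$ for every admissible pair. If $2<q<\infty$,
there is $\theta>0$ such that
$\|v\|_{L^q(I,L^r)}\lesssim m^{1-\theta}\sigma^\theta$. The constants do not depend
on $R$.
\end{proposition}

Fix a small $\epsilon>0$. The constants in the terms $O(\epsilon)$ below do not
depend on $\epsilon$. By subdividing $I$ we may assume $|I|=\epsilon R$, and we
normalize $m=1$. Replace $G$ by its regularization at scale $R^{1/2}$. Put
$p=G\xi\cdot\xi$ and $a=\chi(\xi)p$, with $\chi\in C_0^\infty$ equal to $1$ on a
large ball, and let $S(t)=e^{-ita^w}$. Then
\begin{equation}\label{approx}
\|(D_t+a^w)v\|\lesssim R^{-1}.
\end{equation}

For $1\le L\le\epsilon R$ we use the \emph{variables of scale $L$}, namely
$(t/L,\,x/L^{1/2},\,L^{1/2}\xi)$. Functions are rescaled with their $L^2$ norm
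preserved. The frame with $\mu=L^{-1/2}$ becomes the frame with $\mu=1$. Only the
$z\in\CZ_1$ with $|\eta|\lesssim L^{1/2}$ occur, and $a=p$ near their
bicharacteristics $(x_z(t),\xi_z(t))$. Let $0\le t\le1$, and let
$(\Delta x,\Delta\xi)$ be the difference between the bicharacteristic of $z$ and
another one. Then
\begin{equation}\label{lin}
\begin{gathered}
\tfrac d{dt}\Delta x=2G(x_z)\Delta\xi+O(\epsilon|\Delta x|),\qquad
\tfrac d{dt}\Delta\xi=O\big(\epsilon(|\Delta x|+|\Delta\xi|)\big),\\
\tfrac d{dt}G(x_z)=O(\epsilon),\qquad\nabla G=O(\epsilon L^{-1/2}),\qquad
\partial_x^2p=O(1).
\end{gathered}
\end{equation}
In particular the flow is uniformly bi-Lipschitz. Write
\begin{equation}\label{wp}
\phi_z(t,x):=S(t)\varphi_z^1(x)
=e^{itp(z)+i(x-x_z(t))\cdot\xi_z(t)}\,\psi_z(t,x-x_z(t)).
\end{equation}
Lemma~\ref{moments}, applied before rescaling with $\nu=\kappa^{-1}=L^{1/2}$, shows
that $\psi_z$ is bounded in the Schwartz space. So is $\partial_t\psi_z$. Indeed
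$D_t\psi_z=-a_2^w\psi_z$, where $a_2$ is the second order Taylor remainder of $a$ at
$(x_z,\xi_z)$, and the derivatives of $a$ of order at least two are bounded in these
variables.

By \eqref{lin}, there are $O(|t-s|^{-n})$ lattice points $z$ for which $x_z(t)$ and
$x_z(s)$ lie in two given unit balls. Hence
\begin{equation}\label{two}
\sum_z|\phi_z(t,x)|\,|\phi_z(s,y)|\lesssim|t-s|^{-n},\qquad0\le s,t\le1 .
\end{equation}
Let $\chi_0\in C_0^\infty$ equal $1$ on the spectrum of $v$. Use \eqref{two} at the
times $1$ and $0$, with $L=|t|$, and use Bernstein's inequality if $|t|\le1$. In the
original variables we obtain
\begin{equation}\label{disp}
\|\chi_0(D)S(t)\chi_0(D)\|_{L^1\to L^\infty}\lesssim\bra t\ket^{-n/2},\qquad
|t|\le\epsilon R .
\end{equation}
The first assertion of Proposition~\ref{RS} now follows from \cite{KT},
\eqref{approx} and Duhamel's formula.

\subsection{The bilinear estimate}

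We work in the variables of scale $L$. For a set $B\subset\R^{2n}$ write
$w_B=\sum_{z\in B}c_z\phi_z$ and $\|c\|_B^2=\sum_{z\in B}|c_z|^2$. Since $S(t)$ is
unitary, $\|w_B(t)\|\lesssim\|c\|_B$. Let $F\subset[0,1]\times\R^n$ be measurable.

\begin{lemma}\label{bil}
There is $c>0$ such that, if $B,B'$ are cubes of diameter at most $\epsilon N$, at
distance $\approx N$ from each other, and $N$ is large, then
\[
\int_F|w_Bw_{B'}|\lesssim N^{-c}(1+|F|^{1/2})\,\|c\|_B\|c\|_{B'} .
\]
\end{lemma}

\begin{proof}
Normalize $\|c\|_B=\|c\|_{B'}=1$. Let $W$ be an integer close to a small power of
$N$. We write $x_i,\xi_i,c_i,\phi_i$ for $x_{z_i},\xi_{z_i},c_{z_i},\phi_{z_i}$. We
say that $z_1\in B$ and $z_2\in B'$ \emph{meet} at time $t$ if
$|x_1(t)-x_2(t)|\le W$. Pairs which never meet contribute $O(N^{-\infty})$, so we
may assume that some pair meets.

For that pair, $e=\xi_1(0)-\xi_2(0)$ satisfies $|e|\approx N$ by \eqref{lin}. In
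particular $N\lesssim L^{1/2}$. So there is a constant matrix $G_0$ such that, for
all $z_1\in B$, $z_2\in B'$ and all $t$,
\begin{equation}\label{trans}
G(x_i)=G_0+O(\epsilon),\qquad\xi_1-\xi_2=e+O(\epsilon N),\qquad
\dot x_1-\dot x_2=2G_0e+O(\epsilon N).
\end{equation}
The times at which a given pair meets thus form a set of diameter $O(W/N)$.

\smallskip
\emph{Step 1: the local part.} Cut $[0,1]$ into $W$ equal intervals $I$. For
$z_1\in B$ let $m(z_1,I)$ be the sum of $|c_2|^2$ over the $z_2\in B'$ which meet
$z_1$ at some time in $I$, and let $m(z_1)=\sum_Im(z_1,I)$. Discard $z_1$ if
$m(z_1)=0$. Otherwise assign it to an interval which maximizes $m(z_1,I)$. This
splits $B$ into sets $B_I$, on which $m(z_1)\le Wm(z_1,I)$. If $3I$ is the
concentric triple of $I$, then
\[
\sum_I\int_{3I}\int|w_{B_I}w_{B'}|\,dx\,dt\lesssim W^{-1}\sum_I\|c\|_{B_I}
\le W^{-1/2}.
\]
By the Cauchy--Schwarz inequality it now suffices to prove, for each $I$,
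\begin{equation}\label{nonloc}
\int_{[0,1]\setminus3I}\int|w_{B_I}w_{B'}|^2\,dx\,dt\lesssim W^CN^{-1}\log N ,
\end{equation}
where $C$ depends only on $n$.

\smallskip
\emph{Step 2: oscillation in time.} The left hand side of \eqref{nonloc} is the sum
of $c_1c_2\bar c_3\bar c_4\,\CK$ over $z_1,z_3\in B_I$ and $z_2,z_4\in B'$, where
\[
\CK=\int_{[0,1]\setminus3I}k(t)\,dt,\qquad
k(t)=\int\phi_1\phi_2\bar\phi_3\bar\phi_4\,dx .
\]
Call the quadruple \emph{active} if, at some time outside $3I$, all the $|x_i-x_l|$
and $|\xi_1+\xi_2-\xi_3-\xi_4|$ are at most $W$. The other quadruples contribute
$O(N^{-\infty})$.

For each pair $(z_1,z_4)$ which meets outside $3I$, fix such a meeting time $t_*$.
Consider an active quadruple. Outside the interval $|t-t_*|\le CW/N$ we have
$k(t)=O(N^{-\infty})$. On this interval the conditions of activity hold with $CW$
in place of $W$. Substituting $x=x_1+y$ and using \eqref{wp}, we get
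$k=e^{i\Theta}k_0$, where $|k_0|\lesssim1$, $|\dot k_0|\lesssim N$ and
\[
\Theta=\sum_i\pm\big(tp(z_i)+(x_1-x_i)\cdot\xi_i\big),
\]
the signs being $+,+,-,-$. Hamilton's equations and Taylor's formula in $x$ give
\begin{align*}
\dot\Theta&=\sum_i\pm\big(-p(x_1,\xi_i)+2G(x_1)\xi_1\cdot\xi_i\big)+O(W^2)
=-\sum_i\pm\,p(x_1,\xi_i-\xi_1)+O(W^2)\\
&=-\Omega(t)+O(WN),\qquad\text{where}\quad
\Omega=2G(x_1)(\xi_3-\xi_1)\cdot(\xi_4-\xi_1).
\end{align*}
By \eqref{lin}, $\dot\Omega=O(N^2)$. Hence $\dot\Theta=-\Omega(t_*)+O(WN)$ on the
interval. One integration by parts, combined with the trivial bound, gives
\begin{equation}\label{Kbound}
|\CK|\lesssim\frac{W^2}{N+|\Omega(t_*)|}.
\end{equation}

\smallskip
\emph{Step 3: a counting bound.} Fix $z_1,z_4$ as above, $l\in\Z$ and $z\in B'$. We
claim that only $O(W^{4n})$ points $z_3\in B$ satisfy
$|x_3(t_*)-x_1(t_*)|\le CW$ and $|\Omega(t_*)-lN|\le N$, and meet $z$ during $I$.

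Let $z_3,z_3'$ be two such points, meeting $z$ at the times $s,s'\in I$. Put
\[
\zeta=\xi_3(t_*)-\xi_3'(t_*),\qquad A=(s-t_*)\zeta,\qquad A'=(s-s')e .
\]
The condition on $\Omega$ and \eqref{trans} give
$|G_0A\cdot e|\lesssim N(1+\epsilon|A|)$. We compute $x_3(s)-x_3'(s)$ in two ways.
By \eqref{lin} it equals $2G_0A+O(W+\epsilon|A|)$. It also equals
$x_z(s)-x_3'(s)+O(W)$, which by \eqref{trans} is $-2G_0A'+O(W+\epsilon|A'|)$. Thus
\[
G_0(A+A')=O\big(W+\epsilon|A|+\epsilon|A'|\big).
\]
Taking the scalar product with $e$ bounds $|A'|$ by the same expression, and the
bound for $|A|$ follows. For small $\epsilon$ we get $|A|\lesssim W$. Since
$|s-t_*|\ge1/W$, this gives $|\zeta|\lesssim W^2$. The claim follows because the
flow is bi-Lipschitz.

\smallskip
\emph{Step 4: summation.} We have
\[
2|c_1c_2c_3c_4|\le\frac{m(z_3)}{m(z_1)}|c_1c_4|^2+\frac{m(z_1)}{m(z_3)}|c_2c_3|^2 .
\]
Exchanging $(z_1,z_2)$ and $(z_3,z_4)$ preserves $|\CK|$ and activity, so it is
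enough to sum the first term.

Fix $z_1$ and $z_4$. Given $z_3$, the position and frequency of $z_2$ at time $t_*$
are known up to $O(W)$, which leaves $O(W^{2n})$ choices. By Step 3, the sum of
$m(z_3)\le Wm(z_3,I)$ over the active $z_3$ with $|\Omega(t_*)-lN|\le N$ is
$O(W^{4n+1})$. Only $|l|\lesssim N$ occurs. So \eqref{Kbound} bounds the total by
\[
W^CN^{-1}\log N\sum_{z_1}\frac{|c_1|^2}{m(z_1)}\sum_{z_4\text{ meets }z_1}|c_4|^2
\le W^CN^{-1}\log N .
\]
This proves \eqref{nonloc}.
\end{proof}

\begin{lemma}\label{sets}
There is $c>0$ such that, if $w=\sum c_z\phi_z$ with $\sum|c_z|^2\lesssim1$ and
$|c_z|\lesssim\sigma\le1$, then $\int_F|w|^2\lesssim\sigma^c(1+|F|)^2$.
\end{lemma}

\begin{proof}
Let $N_0$ be large. Make a Whitney decomposition of the set of pairs $(z,z')$ into
products $B\times B'$ as in Lemma~\ref{bil}, with dyadic $N\ge N_0$, and a remainder
on which $|z-z'|\lesssim N_0$. For each $N$, a cube has $O(1)$ partners. So the
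products contribute $O(N_0^{-c}(1+|F|^{1/2}))$ to $\int_F|w|^2$.

The remainder contributes at most $CN_0^{2n}\sum|c_z|^2F_z$, where
$F_z=\int_F|\phi_z|^2\le1$. If $F_z\ge\tau$, then
\[
\iint_{F\times F,\ |t-s|\ge\tau/4}|\phi_z(t,x)|^2|\phi_z(s,y)|^2
\ge F_z^2-\tau F_z/2\ge\tau^2/2 .
\]
By \eqref{two} there are $O(\tau^{-n-2}|F|^2)$ such $z$. Hence
$\sum|c_z|^2F_z\lesssim\tau+\sigma^2\tau^{-n-2}|F|^2$. Take $\tau=\sigma^{1/(n+2)}$,
and for $N_0$ a small power of $1/\sigma$, increased to a large constant if
necessary.
\end{proof}

\subsection{End of the proof of Proposition \ref{RS}}

Let $2<q<\infty$ and $h(t)=\|v(t)\|_{L^r}$, extended by $0$ outside $I$. We may
assume $\sigma$ small.

\smallskip
\emph{Step 1: one interval.} We show that, for every interval $I'\subset I$ of
length $L\ge1$,
\begin{equation}\label{morrey}
L^{-1/q}\int_{I'}h^{q-1}\,dt\lesssim\sigma^c .
\end{equation}
In the variables of scale $L$, the left hand side is
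$\|v\|_{L^{q-1}([0,1],L^r)}^{q-1}$. By \eqref{approx},
$\|v(t)-S(t-s)v(s)\|\lesssim|t-s|$. Cut $[0,1]$ into about $1/\tau$ intervals, and
apply Lemma~\ref{sets} to $S(t-s)v(s)$ on each, $s$ being the left end. We get
\[
\int_F|v|^2\lesssim\tau^2+\tau^{-1}\sigma^c(1+|F|)^2 .
\]
Take $\tau=\sigma^{c/2}$ and $F=\{|v|>\sigma^{c/16}\}$, so that
$|F|\le\sigma^{-c/8}$. Then $\|1_Fv\|_{L^2L^2}^2\lesssim\sigma^{c/4}$.

We interpolate this with the bound $\|v\|_{L^{q_1}L^{r_1}}\lesssim1$, already
proved, where $(q_1,r_1)$ is admissible and $r_1>r$. If $r_1$ is close to $r$, the
time exponent which corresponds to $L^r$ is close to $q$, hence larger than $q-1$.
So the norm of $1_Fv$ in $L^{q-1}L^r$ is bounded by a positive power of $\sigma$.
Outside $F$ we have
$\|v(t)\|_{L^r}\le\sigma^{(1-2/r)c/16}$. This proves \eqref{morrey}.

\smallskip
\emph{Step 2: all intervals.} Let $k\ge0$. By \eqref{disp} and the $TT^*$ argument,
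\[
\int hk\,dt\lesssim\Big(\iint\bra t-s\ket^{-2/q}k(t)k(s)\,ds\,dt\Big)^{1/2}
\]
when $v$ is replaced by $\chi_0(D)S(t)f$ with $\|f\|\le1$. By \eqref{approx} and
Duhamel's formula, the same holds for $v$.

Take $k=h^{q-1}$, so that $\|k\|_{L^{q'}}\lesssim1$, and let $k^*$ be the
Hardy--Littlewood maximal function of $k$. As in Hedberg's argument \cite{He}, we
split at $|t-s|=\ell$ and use \eqref{morrey} on the dyadic pieces of the outer part:
\[
\int\bra t-s\ket^{-2/q}k(s)\,ds\lesssim\ell^{1-2/q}k^*(t)+\ell^{-1/q}\sigma^c,
\qquad\ell>0 .
\]
The best choice of $\ell$ gives $\sigma^{c(q-2)/(q-1)}k^*(t)^{1/(q-1)}$. Since
$1+\frac1{q-1}=q'$, the maximal theorem yields
$\|h\|_{L^q}^{2q}\lesssim\sigma^{c(q-2)/(q-1)}$. \qed

\section{The longitudinal dispersion and the end of the proof of
Theorem \ref{main}}\label{long}

\subsection{Interaction of two packets}

We return to the notation of Section~\ref{flow}.

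\begin{proposition}\label{inter}
There is $\varepsilon_1>0$ with the following property. Let $j<k<J$ and
$K=2^{k-j}\le\lambda^{\varepsilon_1}$. Let $R_j^{-1/2}\le\mu\le1$,
$R_k^{-1/2}\le\mu'\le1$ and $z,z'\in\R^{2n}$. Then
\[
F(t):=\big\bra e^{-itH}Q_j^*\varphi_z^\mu,\ Q_k^*\varphi_{z'}^{\mu'}\big\ket
\]
satisfies $|F(t)|\lesssim K^{-1/10}$ for $|t|\le\lambda^2$.
\end{proposition}

We may assume that $K$ is large, and then, by Corollary~\ref{noreturn}, that
$t\approx R_k$. We begin with packets which are narrow in frequency.

\begin{lemma}\label{narrow}
If in addition $\mu,\mu'\le\nu^{-1}$, then
$|F(t)|^5\lesssim(R_k\mu\mu')^{-1}+K^C\nu^{-1}$.
\end{lemma}

\begin{proof}
The functions $f=Q_j^*\varphi_z^\mu$ and $f'=Q_k^*\varphi_{z'}^{\mu'}$ are a
$\mu$-packet at $z$ and a $\mu'$-packet at $z'$. We may assume $z\in\Gamma^+(R_j)$
and $z'\in\Gamma^+(R_k)$, since otherwise one of them is negligible. Let
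$u(s)=e^{-isH}f$, $(X,\Xi)=\Phi_sz$, $L=R_j+s$ and $E=p(z)$.

\smallskip
\emph{Step 1: $|F|$ varies slowly.} Consider the longitudinal coordinate
$\CL(s)=(x-X)\cdot\Xi$, and the symbol $a_1=\Xi\cdot\partial_\xi a-a$. Since
$\dot X\cdot\Xi=2E$, \eqref{weyl} gives
\[
(\partial_s+iH)\big(\CL(s)-s(H-E)\big)u=e^wu,\qquad
e=a_1-E-(x-X)\cdot\partial_xp(X,\Xi).
\]
If $a$ were equal to $p$, Euler's identity would give $a_1=E$, $\partial_\xi a_1=0$
and $\partial_xa_1=\partial_xp$ at $(X,\Xi)$. So $e$ would vanish to second order at
that point.

Replace $a$ by the symbol $a_s$ from the proof of Proposition~\ref{packet}, which
changes $e^wu$ negligibly. By \eqref{ap} and Taylor's formula,
\[
e=\sum c_{il}Z_iZ_l+O(\nu/L)\cdot Z+O(1/L),
\]
where the $O$ terms are independent of $(x,\xi)$, and the $c_{il}\in\CC$ are
averages of $\partial_\xi^2a_1$, $L\partial_x\partial_\xi a_1$ and
$L^2\partial_x^2a_1$. Apply \eqref{weyl} twice. The single brackets of $c_{il}$ with
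$Z$ lie in $\nu^{-1}\CC$. The double brackets lie in $L^{-1}\CC$, because two
frequency components occur only with $\partial_\xi^2a_1$. By \eqref{mom}, for
$0\le s\lesssim R_k$,
\[
\|e^wu\|\lesssim\max\|Z^{(2)}u\|+\nu^{-1}\max\|Z^{(1)}u\|+L^{-1}
\lesssim K^C\mu/\nu .
\]
Therefore $\|\CL(s)u-s(H-E)u\|\lesssim\mu^{-1}+R_kK^C\mu/\nu$.

We take the scalar product with $f'$. We have $\bra Hu,f'\ket=iF'(s)$ and
\[
\|\CL(s)f'-((y'-X)\cdot\Xi)\,f'\|\lesssim1/\mu' .
\]
So for $s\approx R_k$ there is a real number $r(s)$ such that
\[
iF'(s)=r(s)F(s)+O(\varepsilon),\qquad
\varepsilon=\frac1{R_k\min(\mu,\mu')}+\frac{K^C\mu}\nu .
\]
Hence $|F|$ is Lipschitz there, with constant $O(\varepsilon)$.

\smallskip
\emph{Step 2: $|F|$ is small on average.} Let $\mu_*=\max(\mu,\mu')$. We claim that
the corresponding packet $f_*\in\{f,f'\}$ satisfies
\begin{equation}\label{self}
|\bra e^{-isH}f_*,f_*\ket|\lesssim\bra\mu_*s\ket^{-1},\qquad|s|\le c\mu_*^{-2}.
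\end{equation}
The proof is the same for $f$ and $f'$; we write it for $f$, and we may take
$s\ge0$. By \eqref{Zdot} and \eqref{mom} with $K=2$,
$\|(\partial_s+iH)(x-X)u\|\lesssim\mu$. So $\|(x-X)u\|\lesssim\mu^{-1}$ for
$s\le c\mu^{-2}\le cR_j$. Also $\|(x-y)f\|\lesssim\mu^{-1}$ and
$|X(s)-y|\gtrsim s$. This gives \eqref{self}.

By $TT^*$, \eqref{self} implies that on every interval $I$ of length
$\ell\le c\mu_*^{-2}$,
\[
\frac1\ell\int_I|F|^2\,ds\lesssim(\mu_*\ell)^{-1/2}.
\]

\smallskip
\emph{Step 3.} Put $\tau=|F(t)|$ and $\ell=c\min(\tau/\varepsilon,\mu_*^{-2})$. By
Step 1, $|F|\ge\tau/2$ on $[t,t+\ell]$. By Step 2,
$\tau^4\lesssim(\mu_*\ell)^{-1}$. Hence $\tau^5\lesssim\varepsilon/\mu_*+\mu_*$,
which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inter}]
If $\mu,\mu'\le\nu^{-1}$, use Lemma~\ref{narrow} and $R_k\mu\mu'\ge K^{1/2}$.

Otherwise let $W=\lambda^{\varepsilon_1}$. If $\mu>\nu^{-1}$, expand $\varphi_z^\mu$
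in the frame $\varphi_w^{1/\nu}$. The coefficients are bounded in $\ell^2$. Up to a
negligible error, only $O(W^n)$ values of the position of $w$ occur, those within
$W\nu$ of $y$. If $\mu\le\nu^{-1}$, keep $\varphi_z^\mu$ as a single term, with
$w=z$. Do the same with $\varphi_{z'}^{\mu'}$.

We obtain a matrix indexed by $(w,w')$. In each entry one of the two parameters is
$1/\nu$ and the other is at least $R_k^{-1/2}$. As $\nu R_k^{-1/2}\le\nu^{-1}$,
Lemma~\ref{narrow} bounds the entries by $C(K^C/\nu)^{1/5}$. By \eqref{mom}, an
entry is negligible unless $w\in\Gamma^+(R_j)$ and
$d_{R_k}(\Phi_tw,w')\le WK^C/\nu$. By \eqref{gron}, once one of $w,w'$ is fixed, the
frequency of the other lies in a ball of radius $WK^{C'}/\nu$. So each row and each
column has at most $(WK)^C$ entries which are not negligible. Schur's test gives
$|F(t)|\lesssim(WK)^C\nu^{-1/5}$. This is at most $K^{-1}$ if $\varepsilon_1$ is
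small.
\end{proof}

\subsection{End of the proof of Proposition \ref{key}}

All time norms are taken on $[0,\lambda^2]$. Let $T_jf=Q_je^{-itH}f$ for $j<J$. Set
$G_j=\psi(\rho/R_j)\tilde g+(1-\psi(\rho/R_j))I$, where $\psi=0$ near $0$,
$0\le\psi\le1$, and $\psi=1$ on $[\frac14,\infty[$. This matrix satisfies the
assumptions of Proposition~\ref{RS} with $R=R_j$.

By the symbolic calculus, $Q_j$ and $R_j\big((D\cdot G_jD)Q_j-Q_jH\big)$ have
symbols in $\CC$ supported in $\supp\chi_j^+$, up to negligible operators. So, with
the same proviso, both are bounded operators composed on the right with
$\tilde Q_j$.

Cut $[0,\lambda^2]$ into intervals $I$ of length $R_j$, and let $m_I$ be the number
$m$ of Proposition~\ref{RS} for $v=T_jf$ on $I$. For any choice of $t_I\in I$,
Corollary~\ref{noreturn} and Schur's test give
$\sum_I\|\tilde Q_je^{-it_IH}f\|^2\lesssim\|f\|^2$. Therefore
\begin{equation}\label{mI}
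\sum_Im_I^2\lesssim\|f\|^2 .
\end{equation}
By Proposition~\ref{RS}, for every admissible pair,
\begin{equation}\label{shell}
\|T_jf\|_{L^2L^2}\lesssim R_j^{1/2}\|f\|,\qquad\|T_jf\|_{L^qL^r}\lesssim\|f\| .
\end{equation}
The same bounds hold for the sign $-$. They also hold for
$\chi_2(D)\beta_Je^{-itH}f$, for which there is a single interval $I$.

By \eqref{freq}, $\beta_ju-\chi_2(D)\beta_ju$ is negligible. So \eqref{shell} gives
\[
\|\rho^{-2}u\|_{L^1L^2}\lesssim\lambda\sum_jR_j^{-3/2}\|f\|
\lesssim\lambda^{-1/2}\|f\| ,
\]
which is (a). Since $q,r\ge2$ and the $\beta_j$ have bounded overlap,
\begin{equation}\label{square}
\|u\|_{L^qL^r}^2\lesssim\sum_{j=0}^J\|\beta_ju\|_{L^qL^r}^2 .
\end{equation}
With \eqref{shell} this proves the end point case of (b).

The case $q=\infty$ is trivial, so let $2<q<\infty$. In Proposition~\ref{RS} we
have $\sigma\le m$, so we may decrease $\theta$ and assume $(1-\theta)q\ge2$.
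Summing over $I$ with \eqref{mI}, we get
\begin{equation}\label{globalRS}
\|T_jf\|_{L^qL^r}\lesssim\|f\|^{1-\theta}
\sup_{t,\,z,\,R_j^{-1/2}\le\mu\le1}
\big|\bra e^{-itH}f,Q_j^*\varphi_z^\mu\ket\big|^\theta .
\end{equation}

Let $j<k<J$ with $K=2^{k-j}\le\lambda^{\varepsilon_1}$. Consider a function
$f'=e^{itH}Q_k^*\varphi_{z'}^{\mu'}$, with $0\le t\le\lambda^2$ and
$R_k^{-1/2}\le\mu'\le1$. By \eqref{globalRS} and Proposition~\ref{inter},
$\|T_jf'\|_{L^qL^r}\lesssim K^{-\theta/10}$. Thus, if $\|F\|_{L^{q'}L^{r'}}\le1$, the
function $T_j^*F$ has norm $O(1)$, and its scalar product with every such $f'$ is
$O(K^{-\theta/10})$. Applying \eqref{globalRS} to $T_k$, we find
\[
\|T_kT_j^*\|_{L^{q'}L^{r'}\to L^qL^r}\lesssim2^{-\theta^2|j-k|/10},
\qquad|j-k|\le\varepsilon_1J .
\]

Split $\{0,\dots,J-1\}$ into $O(1/\varepsilon_1)$ blocks of consecutive integers,
each of length at most $\varepsilon_1J$. In each block, Schur's test gives
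$\|\sum T_j^*F_j\|^2\lesssim\sum\|F_j\|_{L^{q'}L^{r'}}^2$. By duality
$\sum\|T_jf\|_{L^qL^r}^2\lesssim\|f\|^2$. The same holds for the sign $-$, and
\eqref{square} gives (b). This completes the proof of Proposition~\ref{key} and of
Theorem~\ref{main}. \qed

\section{Optimality}\label{examples}

We return to the original variables and write $x=(x_1,x')$. Both metrics have the
form $g=(1+w)I$, with $|w|+|x||\nabla w|$ uniformly small. Then
$H_p(x\cdot\xi)=2p-x\cdot\partial_xp\ge p$, and \eqref{A3} follows by integration.

\subsection{Proof of Theorem \ref{endpoint}}

We place a perfect lens in every dyadic annulus. Let $\chi\in C^\infty(\R)$ satisfy
$\chi(s)=1$ for $s\le1.4$ and $\chi(3-s)=1-\chi(s)$. For $1<x_1<2$ set
\[
\ell(x)=\chi(x_1)\big(1+|x-e_1|\big)+(1-\chi(x_1))\big(2-|x-2e_1|\big).
\]
Then $|\nabla\ell|=1$ outside the slab $1.4\le x_1\le1.6$, and
$|\nabla\ell|^2=1+O(|x'|^2)$ inside it. Let $\psi\in C_0^\infty(\R^{n-1})$ equal $1$
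near $0$. Define $w_0=\psi(x'/\delta)(|\nabla\ell|^{-2}-1)$ in the slab, $w_0=0$
elsewhere, and
\[
w(x)=\sum_{i\ge0}w_0(2^{-i}x).
\]
Then $|\partial^\alpha w|\le C_\alpha\bra x\ket^{-|\alpha|}$ and
$|w|+|x||\nabla w|\lesssim\delta$. We fix $\delta$ small.

Near the axis $p(x,\nabla\ell)=1$, so the gradient lines of $\ell$ are geodesics.
Since $\ell(3-x_1,x')=3-\ell(x)$, they are symmetric about the plane $x_1=3/2$.
Thus a geodesic which leaves $e_1$ in a direction $(\theta_1,\theta')$ close to
$e_1$ arrives at $2e_1$ with direction $(\theta_1,-\theta')$.

Let $A\ge0$ be a nonzero smooth function, even in $\xi'$ and supported in a small
neighborhood of $e_1$. The function
\[
v_h(t,x)=h^{-n/2}\int e^{i((x-e_1)\cdot\xi+|\xi|-t|\xi|^2)/h}A(\xi)\,d\xi
\]
solves $hD_tv-h^2\Delta v=0$, and its norm does not depend on $h$. It is
concentrated on the points $e_1+(2t-1/|\xi|)\xi$, $\xi\in\supp A$, which are close
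to $2te_1$. Let $u$ solve $hD_tu+h^2Pu=0$ with $u(0.45)=v_h(0.45)$. We claim that,
in $L^2$,
\begin{equation}\label{lens}
\begin{aligned}
u(t)&=v_h(t)+O(h),\qquad0.45\le t\le0.6,\\
u(0.9,x)&=\kappa\,2^{-n/2}v_{h/2}(0.45,x/2)+O(h),\qquad|\kappa|=1 .
\end{aligned}
\end{equation}
For the first line, cut $v_h$ off to the region $0.85<x_1<1.35$, where the metric is
flat.

For the second line, put $S=\ell^2/4t$. At $t=0.6$, stationary phase gives
$v_h=\kappa_1e^{iS/h}B+O(h)$, where $|\kappa_1|=1$ and $B\ge0$ is smooth. The
measure $B^2dx$ is the image of $(2\pi)^nA^2d\xi$ under
$\xi\mapsto e_1+(2t-1/|\xi|)\xi$. We have $\partial_tS+p(x,\nabla S)=0$. Continue
$B$ by the real transport equation
\[
\partial_tB+2g\nabla S\cdot\nabla B+{\rm div}(g\nabla S)B=0 .
\]
Then $(hD_t+h^2P)(e^{iS/h}B)=O(h^2)$, so $u=\kappa_1e^{iS/h}B+O(h)$ up to $t=0.9$.
The transport equation keeps $B\ge0$ and carries $B^2dx$ along the rays. At $t=0.9$
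the ray labelled $\xi$ is at $2e_1+(2t-2/|\xi|)(\xi_1,-\xi')$. Since $A$ is even in
$\xi'$, stationary phase gives the same expression $e^{iS/h}B+O(h)$ for
$2^{-n/2}v_{h/2}(0.45,x/2)$, up to a constant factor of modulus one. This proves
\eqref{lens}.

The proof used only the region $0.85\le x_1\le1.9$, in which $g(2^ix)=g(x)$ for all
$i\ge0$. Dilating $(t,x)$ by $2^i$ changes $h$ into $h_i=2^{-i}h$. We can therefore
iterate \eqref{lens}, and the errors form a geometric series. Uniformly in $i$,
\[
u(t,x)=\kappa^i2^{-in/2}v_{h_i}(2^{-i}t,2^{-i}x)+O(h),\qquad
t\in I_i:=2^i[0.45,0.6].
\]

In polar coordinates,
$v_h(t,e_1+hy)=h^{-n/2}\int e^{i(s-ts^2)/h}\tilde A(s,y)\,ds$, where $\tilde A$ is
smooth, independent of $h$, and $\tilde A(\cdot,0)\not\equiv0$. By Plancherel's
formula in $t$, the integral of $|v_h|^2$ over $\R\times\{|x-e_1|\le h\}$ equals
$c_0h$, with $c_0>0$. The times outside $[0.45,0.6]$ contribute $O(h^2)$, by non
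stationary phase. Hence, if $2^i\le h^{-1/2}$ and $h$ is small,
\[
\int_{I_i}\int_{|x-2^ie_1|\le h}|u|^2\,dx\,dt\ge\tfrac14c_0\,2^ih_i=\tfrac14c_0h .
\]
By H\"older's inequality,
$\int_{I_i}\|u\|_{L^{2n/(n-2)}}^2\,dt\gtrsim h^{-1}$. The intervals $I_i$ are
disjoint, and there are about $\log(1/h)$ of them.

Finally $u(t)=e^{-ih(t-0.45)P}u_0$ with $u_0=v_h(0.45)$. So on a time interval of
length $h^{1/2}$, the square of the end point norm of $e^{-itP}u_0$ is at least
$c\log(1/h)$. The spectrum of $u_0$ lies in $|\xi|\le2/h$, and we take
$h=2/\lambda$. \qed

\subsection{Proof of Theorem \ref{decay}}

We use thin wave guides, in the spirit of the low regularity examples of Smith and
Sogge \cite{SS}. Choose $R_m\ge4R_{m-1}\ge1$ with $\omega(R_m)\ge e^m$. Let
$\psi_1\in C_0^\infty(]1,2[)$ equal $1$ on $[1.2,1.8]$, let $\psi$ be as above, and
set
\[
w(x)=\sum_{m\ge m_0}\frac{m^2|x'|^2}{R_m^2}\,
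\psi_1\Big(\frac{x_1}{R_m}\Big)\,\psi\Big(\frac{m^3x'}{R_m}\Big).
\]
The derivatives of order $\alpha$ of the $m$-th term are bounded by
$C_\alpha m^{3|\alpha|-4}R_m^{-|\alpha|}$. So $g=(1+w)I$ has the required bounds if
$m_0$ is large.

Fix $m$ and write $R=R_m$, $k=m/R$, $\ell=(R/\lambda)^{1/2}$. Take
$\phi\in C_0^\infty(\R)$, $\phi\ne0$. For $0\le t\le R/(10\lambda)$ let
\[
U=e^{i(\lambda x_1-t\lambda^2-t(n-1)\lambda k)}\;e^{-\lambda k|x'|^2/2}\;
\phi\Big(\frac{x_1-1.4R-2\lambda t}\ell\Big).
\]
As $\lambda\to\infty$, $U$ concentrates in the region where $w=k^2|x'|^2$. The
Gaussian is the ground state of $-\Delta_{x'}+\lambda^2k^2|x'|^2$, with eigenvalue
$(n-1)\lambda k$. Hence
\[
\|(D_t+P)U(t)\|\le\big(C\ell^{-2}+C_m\lambda^{1/2}\big)\|U(0)\| .
\]
For large $\lambda$ this gives $\|(D_t+P)U\|_{L^1L^2}\le C\|U(0)\|$, with $C$
independent of $m$. On the other hand
\[
\frac{\|U\|_{L^qL^r}}{\|U(0)\|}
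=c\Big(\frac R\lambda\Big)^{1/q}
\big(\ell\,(\lambda k)^{-(n-1)/2}\big)^{-(\frac12-\frac1r)}
=c\,m^{\frac{n-1}{nq}} .
\]
If \eqref{Str} held, Duhamel's formula would bound this ratio independently of $m$.
That is impossible for $q<\infty$. \qed

\begin{thebibliography}{MMT}\small
\bibitem[BV]{BV} P. B\'egout, A. Vargas, Mass concentration phenomena for the
$L^2$-critical nonlinear Schr\"odinger equation, Trans. Amer. Math. Soc. 359 (2007).
\bibitem[BM]{BM} J.-M. Bouclet, H. Mizutani, Global in time Strichartz inequalities
on asymptotically flat manifolds with temperate trapping, arXiv:1602.06287.
\bibitem[BT]{BT} J.-M. Bouclet, N. Tzvetkov, Strichartz estimates for long range
perturbations, Amer. J. Math. 129 (2007).
\bibitem[B]{B} J. Bourgain, Refinements of Strichartz' inequality and applications
to 2D-NLS with critical nonlinearity, Int. Math. Res. Not. (1998).
\bibitem[BGH]{BGH} N. Burq, C. Guillarmou, A. Hassell, Strichartz estimates without
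loss on manifolds with hyperbolic trapped geodesics, Geom. Funct. Anal. 20 (2010).
\bibitem[DS]{DS} M. Dimassi, J. Sj\"ostrand, \emph{Spectral asymptotics in the
semi-classical limit}, Cambridge University Press, 1999.
\bibitem[HTW]{HTW} A. Hassell, T. Tao, J. Wunsch, Sharp Strichartz estimates on
nontrapping asymptotically conic manifolds, Amer. J. Math. 128 (2006).
\bibitem[HZ]{HZ} A. Hassell, J. Zhang, Global-in-time Strichartz estimates on
nontrapping, asymptotically conic manifolds, Anal. PDE 9 (2016).
\bibitem[He]{He} L. I. Hedberg, On certain convolution inequalities, Proc. Amer.
Math. Soc. 36 (1972).
\bibitem[J]{J} C. Jao, Refined mass-critical Strichartz estimates for Schr\"odinger
operators, Anal. PDE 13 (2020).
\bibitem[JKV]{JKV} C. Jao, R. Killip, M. Visan, Mass-critical inverse Strichartz
theorems for 1d Schr\"odinger operators, Rev. Mat. Iberoam. 35 (2019).
\bibitem[KT]{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120
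(1998).
\bibitem[KoT]{KoT} H. Koch, D. Tataru, Dispersive estimates for principally normal
pseudodifferential operators, Comm. Pure Appl. Math. 58 (2005).
\bibitem[MMT]{MMT} J. Marzuola, J. Metcalfe, D. Tataru, Strichartz estimates and
local smoothing estimates for asymptotically flat Schr\"odinger equations, J. Funct.
Anal. 255 (2008).
\bibitem[M]{M} H. Mizutani, Strichartz estimates for Schr\"odinger equations with
variable coefficients and unbounded potentials, Anal. PDE 6 (2013).
\bibitem[RZ]{RZ} L. Robbiano, C. Zuily, Strichartz estimates for Schr\"odinger
equations with variable coefficients, M\'em. Soc. Math. Fr. 101--102 (2005).
\bibitem[ScT]{ScT} R. Schippa, D. Tataru, Wave packet decompositions and sharp
bilinear estimates for rough Hamiltonian flows, arXiv:2509.23551.
\bibitem[SS]{SS} H. Smith, C. Sogge, On Strichartz and eigenfunction estimates for
low regularity metrics, Math. Res. Lett. 1 (1994).
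\bibitem[ST]{ST} G. Staffilani, D. Tataru, Strichartz estimates for a Schr\"odinger
operator with nonsmooth coefficients, Comm. Partial Differential Equations 27
(2002).
\bibitem[T1]{Tao1} T. Tao, Endpoint bilinear restriction theorems for the cone, and
some sharp null form estimates, Math. Z. 238 (2001).
\bibitem[T2]{Tao2} T. Tao, A sharp bilinear restriction estimate for paraboloids,
Geom. Funct. Anal. 13 (2003).
\bibitem[Ta]{Ta} D. Tataru, Parametrices and dispersive estimates for Schr\"odinger
operators with variable coefficients, Amer. J. Math. 130 (2008).
\bibitem[W]{W} T. Wolff, A sharp bilinear cone restriction estimate, Ann. of Math.
153 (2001).
\bibitem[Z]{Z} Z. Zhang, Strichartz and spectral projection estimates on
asymptotically conic manifolds, arXiv:2605.07629.
\end{thebibliography}

\end{document}
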